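\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\av}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Mass scaling of the near-critical 2D Ising model\\ using Griffiths' inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof that the truncated two-point function of the critical planar Ising model in a field $h$ decays exponentially, at a rate of at least a constant times $h^{\frac{8}{15}}$. This theorem of Camia, Jiang and Newman was reproved by Klausen and Raoufi and by Jiang and Klausen. The proof given here quotes only Griffiths' inequalities and the critical one-point and two-point estimates at zero field. Its main step is a deterministic lower bound on the free energy that is lost when a long path is deleted from the lattice.
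\end{abstract}

\section{Introduction}
Without an external field, the Ising model on the square lattice is exactly solvable \cite{Ons44} and its critical correlations are known in great detail \cite{Wu66,CHI15}. No such solution is available in a field. Any positive field makes the truncated correlations decay exponentially \cite{LP68}. At the critical temperature the rate of this decay, called the mass, tends to zero with the field, and the question is how fast.

For $a \in (0,1]$ and $h \geq 0$, write $\av{\cdot}_{a,h}$ for the infinite-volume Ising state on $a\Z^2$ with inverse temperature $\beta_c = \frac12 \log(1+\sqrt2)$ and field $ha^{\frac{15}{8}}$. We abbreviate $\av{\cdot}_{1,H}$ to $\av{\cdot}_H$, set $\av{\sigma_x;\sigma_y} = \av{\sigma_x\sigma_y} - \av{\sigma_x}\av{\sigma_y}$, and denote the Euclidean norm by $\abs{\cdot}$. The following result is due to Camia, Jiang and Newman \cite{CJN20}, and is the main theorem of Klausen and Raoufi \cite{KR22}.

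\begin{theorem}\label{main}
There are constants $B_0, C_0 \in (0,\infty)$ such that, whenever $a \in (0,1]$ and $0 \leq ha^{\frac{15}{8}} \leq 1$, all distinct $x,y \in a\Z^2$ satisfy
\[
0 \leq \av{\sigma_x;\sigma_y}_{a,h} \leq C_0\, a^{\frac14} \abs{x-y}^{-\frac14} e^{-B_0 h^{\frac{8}{15}} \abs{x-y}}.
\]
\end{theorem}

\noindent We obtain it from a comparison with the zero-field model on $\Z^2$.

\begin{theorem}\label{ratio}
There are constants $b, C \in (0,\infty)$ such that for all $H \in [0,1]$ and all distinct $x,y \in \Z^2$,
\[
0 \leq \av{\sigma_x;\sigma_y}_{H} \leq C \av{\sigma_x\sigma_y}_{0}\, e^{-b H^{\frac{8}{15}} \abs{x-y}}.
\]
\end{theorem}

The proof starts from an elementary identity, which writes $\av{\sigma_x;\sigma_y}$ as a positive sum over connected sets $K$ containing $x$ and $y$. The field enters each term only through the magnetic free energy lost by deleting $K$. We bound this loss for each fixed $K$. Take two spins at distance $\ell$ on opposite sides of $K$, in a field of strength at most $L^{-\frac{15}{8}}$. Their correlation is at least of order $\ell^{-\frac14}$ before $K$ is deleted, and at most of order $L^{-\frac14}$ afterwards. If $L/\ell$ is a large constant, this gap forces a loss of order one in every square of side $\ell$ that $K$ cuts roughly in half. There are of order $\abs{x-y}/\ell$ disjoint squares of this kind.

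The passage from Theorem \ref{ratio} to Theorem \ref{main} is a change of scale.

\begin{proof}[Proof of Theorem \ref{main}]
Put $H = ha^{\frac{15}{8}}$, $x' = x/a$ and $y' = y/a$. Then $\av{\sigma_x;\sigma_y}_{a,h} = \av{\sigma_{x'};\sigma_{y'}}_H$ and $H^{\frac{8}{15}}\abs{x'-y'} = h^{\frac{8}{15}}\abs{x-y}$. By \eqref{twopt} below, $\av{\sigma_{x'}\sigma_{y'}}_0 \leq C_1 a^{\frac14}\abs{x-y}^{-\frac14}$. Now apply Theorem \ref{ratio}.
\end{proof}

A matching upper bound on the mass is proved in \cite{CJN20}, and we do not revisit it. The same paper transfers Theorem \ref{main} to the continuum magnetization field of \cite{CGN16}. This gives a mass gap for the field theory whose spectrum was predicted by Zamolodchikov \cite{Zam89}.

We know of three earlier proofs of Theorem \ref{main}. The original one \cite{CJN20} uses conformal loop and measure ensembles. The proof in \cite{KR22} explores the backbone of a random current, couples it to the random cluster model, and uses crossing estimates in rough domains. The shortest of the three, and the closest to ours, is that of Jiang and Klausen \cite{JK25}, which also covers finite boxes. They fix the path carried by one current and show that, in each of many rectangles along it, an independent current has a good chance of joining it to the ghost vertex. For this they couple three graphical representations, invoke the near-critical RSW estimate of \cite{DCM22}, and bound the first two moments of cluster sizes.

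As in \cite{JK25}, we seek a bound that is uniform over paths and gain a constant in each of many boxes. The new point is that the gain can be read off from two-point functions. No couplings, crossing events or cluster-size estimates are then needed, and the factor $\abs{x-y}^{-\frac14}$ requires no separate argument. The only quantitative results we quote are two zero-field estimates from \cite{DHN11}, on which \cite{KR22,JK25} also rely. The two preliminary facts proved in Section \ref{prelim} are known in substance and are credited there. For mass scaling in dimensions $d \geq 4$, obtained by different methods, see \cite{Pan26}.

\section{Preliminaries}\label{prelim}
From now on we work on $\Z^2$ with $\beta = \beta_c$. Let $\Lambda_L = [-L,L]^2 \cap \Z^2$ and $\Lambda_L(u) = u + \Lambda_L$. Paths and connectedness refer to nearest-neighbour edges, and $E(V)$ is the set of edges with both ends in $V$. A \emph{field} is a function $f : \Z^2 \to [0,\infty)$, and a number stands for a constant field. For finite $V \subset \Z^2$ put
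\[
Z_V(f) = \sum_{\sigma \in \{\pm1\}^V} \exp\Big( \beta \sum_{uv \in E(V)} \sigma_u\sigma_v + \sum_{v \in V} f_v \sigma_v \Big), \qquad Z_\emptyset(f) = 1,
\]
and let $\av{\cdot}_{V,f}$ be the corresponding expectation.\footnote{In \cite{KR22} the field term is multiplied by $\beta$. Since $\beta_c < 1$, Theorem \ref{main} covers that convention too, with a different $B_0$.} Under $\av{\cdot}_{V,f}$ we set $\sigma_v = 0$ for $v \notin V$. Writing $\partial_v = \partial / \partial f_v$, we then have
\[
\partial_v \log Z_V(f) = \av{\sigma_v}_{V,f} \qquad\text{and}\qquad \partial_u\partial_v \log Z_V(f) = \av{\sigma_u;\sigma_v}_{V,f} \qquad \text{for all } u,v \in \Z^2.
\]
Sending the field to $+\infty$ on a set freezes the spins there to $+1$. We write $\av{\cdot}^+_{\Lambda_L,s}$ for the model in $\Lambda_L$ with constant field $s$ and all outside spins frozen to $+1$. It equals $\av{\cdot}_{\Lambda_L,f}$, where $f_v$ is $s$ plus $\beta$ times the number of neighbours of $v$ outside $\Lambda_L$.

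\subsubsection*{Quoted results}
Griffiths' inequalities \cite{Gri67,KS68} (see also \cite[Chapter 3]{FV17}) imply that for $V \subset V'$, fields $f \leq f'$ and all $u,v$,
\begin{equation}\tag{MON}\label{mon}
0 \leq \av{\sigma_u}_{V,f} \leq \av{\sigma_u}_{V',f'} \qquad\text{and}\qquad 0 \leq \av{\sigma_u\sigma_v}_{V,f} \leq \av{\sigma_u\sigma_v}_{V',f'}.
\end{equation}
For $f = H$ and $V \uparrow \Z^2$, these correlations increase to those of the translation-invariant state $\av{\cdot}_H$.

At zero field, there are $c_1, C_1 \in (0,\infty)$ such that for all $u \neq v$ and all integers $L \geq 1$,
\begin{gather}
c_1 \abs{u-v}^{-\frac14} \leq \av{\sigma_u\sigma_v}_0 \leq C_1 \abs{u-v}^{-\frac14}, \tag{2-pt}\label{twopt}\\
\av{\sigma_0}^+_{\Lambda_L,0} \leq C_1 L^{-\frac18}. \tag{1-pt}\label{onept}
\end{gather}
The first estimate goes back to Wu \cite{Wu66}; see \cite[Proposition 5.5]{DHN11}. The second is the spin form of the critical one-arm bound \cite[Lemma 5.4]{DHN11}, recorded for wired boundary conditions in \cite[Section 2.2]{CJN20}. Sharp asymptotics are given in \cite{CHI15}.

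\subsubsection*{The cost of deleting a set}
Let $\Lambda$ be a box. Define the \emph{cost} of a set $K \subset \Lambda$ in the field $f$ by
\[
\Delta_K(f) = \log \frac{Z_\Lambda(f)}{Z_\Lambda(0)} - \log \frac{Z_{\Lambda \setminus K}(f)}{Z_{\Lambda \setminus K}(0)}.
\]
We have $\Delta_K(0) = 0$, and \eqref{mon} gives
\begin{equation}\label{first}
\partial_v \Delta_K(f) = \av{\sigma_v}_{\Lambda,f} - \av{\sigma_v}_{\Lambda \setminus K,f} \geq 0.
\end{equation}
So the cost is nonnegative and nondecreasing in $f$.

The identity behind the next proposition is usually obtained by conditioning on a cluster of a double random current \cite{Aiz82,ABF87}; a related bound appears in \cite{Ott20}. We derive it directly, using the classical device of duplicating the spins \cite{Leb74}.

\begin{proposition}\label{expansion}
For every field $f$ and all $x,y \in \Lambda$,
\[
0 \leq \av{\sigma_x;\sigma_y}_{\Lambda,f} \leq \av{\sigma_x\sigma_y}_{\Lambda,0}\, \max_K e^{-2\Delta_K(f)},
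\]
where $K$ ranges over the connected subsets of $\Lambda$ containing $x$ and $y$. In particular, $\av{\sigma_x;\sigma_y}_{\Lambda,f} \leq \av{\sigma_x\sigma_y}_0$.
\end{proposition}

\begin{proof}
For $\sigma,\tau \in \{\pm1\}^\Lambda$ and an edge $uv$, put $q_{uv} = e^{\beta(\sigma_u\sigma_v + \tau_u\tau_v)} - 1$. Then
\[
Z_\Lambda(f)^2 \av{\sigma_x;\sigma_y}_{\Lambda,f} = \frac12 \sum_{\sigma,\tau} (\sigma_x - \tau_x)(\sigma_y - \tau_y) \prod_{v \in \Lambda} e^{f_v(\sigma_v + \tau_v)} \prod_{uv \in E(\Lambda)} (1 + q_{uv}).
\]
Expand the last product as a sum over sets of edges, and group the terms by the vertex set $K$ of the component of $x$. This gives
\[
\prod_{uv \in E(\Lambda)} (1+q_{uv}) = \sum_{K \ni x} \Big( \sum_{\omega} \prod_{uv \in \omega} q_{uv} \Big) \prod_{uv \in E(\Lambda \setminus K)} (1+q_{uv}),
\]
where $\omega$ runs over the subsets of $E(K)$ for which the graph $(K,\omega)$ is connected. For fixed $K$, the sum over $\sigma,\tau$ splits into a factor from $K$ and a factor from $\Lambda \setminus K$. If $y \notin K$, the second factor vanishes, because exchanging $\sigma$ and $\tau$ on $\Lambda \setminus K$ reverses its sign. If $y \in K$, it equals $Z_{\Lambda \setminus K}(f)^2$.

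Consider the first factor when $y \in K$. We have $q_{uv} = 0$ if $\sigma$ and $\tau$ differ at exactly one of $u,v$. A nonzero term has $\tau_x = -\sigma_x$, and therefore $\tau = -\sigma$ on all of $K$. The field on $K$ thus cancels, and the first factor equals
\[
w(K) = 2 \sum_{\omega} \sum_{\sigma \in \{\pm1\}^K} \sigma_x\sigma_y \prod_{uv \in \omega} \big( e^{2\beta\sigma_u\sigma_v} - 1 \big).
\]
Here $w(K) \geq 0$, since $e^{2\beta\sigma_u\sigma_v} - 1 = (\cosh 2\beta - 1) + \sigma_u\sigma_v \sinh 2\beta$ and every monomial in the spins has a nonnegative sum. We have shown that
\[
\av{\sigma_x;\sigma_y}_{\Lambda,f} = \sum_{K \ni x,y} w(K) \frac{Z_{\Lambda \setminus K}(f)^2}{Z_\Lambda(f)^2} = \sum_{K \ni x,y} w(K) \frac{Z_{\Lambda \setminus K}(0)^2}{Z_\Lambda(0)^2}\, e^{-2\Delta_K(f)},
\]
with $K$ connected. Taking $f = 0$ shows that the nonnegative coefficients of $e^{-2\Delta_K(f)}$ add up to $\av{\sigma_x\sigma_y}_{\Lambda,0}$. This proves the first assertion. The second follows from $\Delta_K \geq 0$ and \eqref{mon}.
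\end{proof}

\subsubsection*{The magnetization in a weak field}
The bound \eqref{onept} survives a field of strength $L^{-\frac{15}{8}}$. The argument is that of Camia, Garban and Newman \cite{CGN14}, with Proposition \ref{expansion} in place of the GHS inequality.

\begin{lemma}\label{magnet}
Let $A = 1 + 9C_1$, let $L \geq 1$ be an integer and let $u \in \Z^2$. If a field $f$ is at most $L^{-\frac{15}{8}}$ on $\Lambda_L(u)$, then $\av{\sigma_u}_{V,f} \leq A L^{-\frac18}$ for every finite $V$.
\end{lemma}

\begin{proof}
Put $\eta = L^{-\frac{15}{8}}$. Enlarge $V$ to contain $\Lambda_{L+1}(u)$, and raise the field to $\eta$ on $\Lambda_L(u)$ and to $+\infty$ elsewhere. By \eqref{mon},
\[
\av{\sigma_u}_{V,f} \leq \av{\sigma_0}^+_{\Lambda_L,\eta} = \av{\sigma_0}^+_{\Lambda_L,0} + \int_0^\eta \sum_{v \in \Lambda_L} \av{\sigma_0;\sigma_v}^+_{\Lambda_L,s}\, ds.
\]
By Proposition \ref{expansion} and \eqref{twopt}, the integrand is at most $1 + \sum_{j=1}^L 8j \cdot C_1 j^{-\frac14} \leq (1+8C_1) L^{\frac74}$. Since $\eta L^{\frac74} = L^{-\frac18}$, the lemma follows from \eqref{onept}.
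\end{proof}

\section{Main result}
It remains to show that every long connected set has a large cost. We state this here and prove it in the next section.

\begin{proposition}\label{cost}
There are constants $b, D \in (0,\infty)$ with the following property. For every $H \in (0,1]$ and every integer $r \geq 1$ there is $N_0$ such that, in any box $\Lambda = \Lambda_N$ with $N \geq N_0$,
\[
\Delta_K(H) \geq b H^{\frac{8}{15}} r - D
\]
for all connected $K \subset \Lambda$ that contain $0$ and a vertex $y$ with $\|y\|_\infty = r$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{ratio}]
Take $C = e^{2D}$. The case $H = 0$ is trivial, so let $H > 0$. By translation invariance we may assume $x = 0$. Put $r = \|y\|_\infty$, so that $2r \geq \abs{y}$. For all large $N$, Propositions \ref{expansion} and \ref{cost} give
\[
0 \leq \av{\sigma_0;\sigma_y}_{\Lambda_N,H} \leq e^{2D} \av{\sigma_0\sigma_y}_{\Lambda_N,0}\, e^{-b H^{\frac{8}{15}} \abs{y}}.
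\]
Let $N \to \infty$.
\end{proof}

\section{Proof of Proposition \ref{cost}}
Fix an integer $k \geq 1$ with $c_1 (k/2)^{\frac14} \geq 10A^2$. It is an absolute constant. Given $H \in (0,1]$, set
\[
\ell = \lceil 2H^{-\frac{8}{15}} \rceil, \qquad L = k\ell, \qquad \eta = L^{-\frac{15}{8}}, \qquad \mu = A L^{-\frac18}.
\]
Then $2 \leq \ell \leq 3H^{-\frac{8}{15}}$ and $\eta \leq H$. By \eqref{twopt} and the choice of $k$, we have $\av{\sigma_u\sigma_v}_0 \geq c_1 (2\ell)^{-\frac14} \geq 10\mu^2$ whenever $0 < \abs{u-v} \leq 2\ell$. The box $\Lambda_{r+\ell}$ contains finitely many such pairs. We can therefore choose $N_0 \geq r + \ell$, depending only on $H$ and $r$, such that for $\Lambda = \Lambda_N$ with $N \geq N_0$,
\begin{equation}\label{before}
\av{\sigma_u\sigma_v}_{\Lambda,0} \geq 9\mu^2 \qquad \text{for all } u,v \in \Lambda_{r+\ell} \text{ with } 0 < \abs{u-v} \leq 2\ell.
\end{equation}

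Now let $K$ be as in the proposition. It contains a path inside $\Lambda_r$ from $0$ to one of the four sides of $\Lambda_r$. Rotating $K$ by a right angle about $0$ does not change $\Delta_K(H)$, so we may assume that this is the right side. Let $\gamma$ be the part of the path from its last visit to the vertical axis onwards, and let
\[
S = \{ (v_1,v_2) \in \Z^2 : 0 \leq v_1 \leq r \}.
\]
Then $\gamma \subset K$ is a left-right crossing of the rectangle $S \cap \Lambda_r$. Let $U$ be the component of $S \setminus \gamma$ that contains $\{v \in S : v_2 > r\}$; see Figure \ref{strip}. Every top-bottom crossing of the rectangle meets $\gamma$, so $U$ contains no vertex with $v_2 < -r$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[gray!20] (0,0)--(1.2,0)--(1.2,-0.6)--(2.6,-0.6)--(2.6,-0.2)--(3.5,-0.2)--(3.5,0.1)--(4.4,0.1)--(4.4,0.5)--(5.5,0.5)--(5.5,0.2)--(6.4,0.2)--(6.4,-0.2)--(8.4,-0.2)--(8.4,0.3)--(7.8,0.3)--(7.8,0.8)--(10,0.8)--(10,1.8)--(0,1.8)--cycle;
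\draw[very thick] (0,0)--(1.2,0)--(1.2,-0.6)--(2.6,-0.6)--(2.6,-0.2)--(3.5,-0.2)--(3.5,0.1)--(4.4,0.1)--(4.4,0.5)--(5.5,0.5)--(5.5,0.2)--(6.4,0.2)--(6.4,-0.2)--(8.4,-0.2)--(8.4,0.3)--(7.8,0.3)--(7.8,0.8)--(10,0.8);
\draw[dashed] (0,-1.7)--(0,1.8);
\draw[dashed] (10,-1.7)--(10,1.8);
\draw (3,-0.55) rectangle (4,0.45);
\draw (4,-0.2) rectangle (5,0.8);
\draw (5,-0.1) rectangle (6,0.9);
\draw (6,-0.55) rectangle (7,0.45);
\draw[<->] (0,-1.1)--(3,-1.1) node[midway,below] {$L$};
\draw[<->] (4,-1.1)--(5,-1.1) node[midway,below] {$\ell$};
\draw[<->] (7,-1.1)--(10,-1.1) node[midway,below] {$\geq L$};
\node at (1.5,1) {$U$};
\node at (9.3,0.5) {$\gamma$};
\end{tikzpicture}
\caption{The strip $S$, the path $\gamma \subset K$, the region $U$ above it, and the squares of Lemma \ref{squares}.}
\label{strip}
\end{figure}

Call a square $B \subset \Lambda_{r+\ell}$ of $\ell \times \ell$ vertices \emph{balanced} if
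\[
\tfrac14 \ell^2 \leq \abs{B \cap U} \leq \tfrac34 \ell^2 \qquad\text{and}\qquad \Lambda_L(u) \subset S \text{ for all } u \in B.
\]

\begin{lemma}\label{squares}
There are at least $r/\ell - 2k - 1$ pairwise disjoint balanced squares.
\end{lemma}

\begin{proof}
Fix an integer $j$ with $k \leq j < \lfloor r/\ell \rfloor - k$, and consider the squares
\[
\big( [j\ell, (j+1)\ell) \times [t, t+\ell) \big) \cap \Z^2, \qquad t = -r-\ell, \dots, r+1.
\]
They lie in $\Lambda_{r+\ell}$, and their vertices $u$ satisfy $L \leq u_1 \leq r - L$. The proportion of the square that lies in $U$ is $0$ for the first value of $t$ and $1$ for the last. It changes by at most $1/\ell \leq \frac12$ when $t$ increases by one. So the first square for which the proportion is at least $\frac14$ is balanced. Different values of $j$ give disjoint squares.
\end{proof}

The next lemma is the heart of the proof. It says that the cost is uniformly convex as a function of the field strength on a balanced square.

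\begin{lemma}\label{convex}
If $B$ is balanced and $f$ is a field with $f \leq \eta$ everywhere, then
\[
\sum_{u,v \in B} \partial_u\partial_v \Delta_K(f) \geq 2\ell^4\mu^2.
\]
\end{lemma}

\begin{proof}
Write $W = \Lambda \setminus K$. By \eqref{mon} and Lemma \ref{magnet}, all magnetizations in the field $f$ lie in $[0,\mu]$. Hence
\begin{equation}\label{second}
\partial_u\partial_v \Delta_K(f) = \av{\sigma_u;\sigma_v}_{\Lambda,f} - \av{\sigma_u;\sigma_v}_{W,f} \geq \av{\sigma_u\sigma_v}_{\Lambda,f} - \av{\sigma_u\sigma_v}_{W,f} - \mu^2.
\end{equation}
By \eqref{mon}, the right-hand side is at least $-\mu^2$ for every pair $u,v$.

Suppose now that exactly one of $u,v \in B$ lies in $U$. We claim that
\begin{equation}\label{after}
\av{\sigma_u\sigma_v}_{W,f} \leq \mu^2.
\end{equation}
If $u$ or $v$ belongs to $K$, the left-hand side is zero. Otherwise $u$ and $v$ lie in different components of $W \cap S$, because $W \cap S \subset S \setminus \gamma$. Let $f^t = f + t 1_{\Z^2 \setminus S}$. In the limit $t \to \infty$ the spins of $W \setminus S$ are frozen, and the spins in different components of $W \cap S$ are independent. By \eqref{mon},
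\[
\av{\sigma_u\sigma_v}_{W,f} \leq \lim_{t \to \infty} \av{\sigma_u\sigma_v}_{W,f^t} = \lim_{t \to \infty} \av{\sigma_u}_{W,f^t} \av{\sigma_v}_{W,f^t}.
\]
The boxes $\Lambda_L(u)$ and $\Lambda_L(v)$ are contained in $S$, where $f^t \leq \eta$. Lemma \ref{magnet} thus bounds each of the last two factors by $\mu$, which proves \eqref{after}.

For such a pair, \eqref{before} and \eqref{mon} give $\av{\sigma_u\sigma_v}_{\Lambda,f} \geq 9\mu^2$, so the right-hand side of \eqref{second} is at least $7\mu^2$. With $p = \abs{B \cap U}/\ell^2 \in [\frac14,\frac34]$, these pairs make up a proportion $2p(1-p) \geq \frac38$ of the $\ell^4$ ordered pairs in $B$. The sum is therefore at least $\big( \frac38 \cdot 7 - \frac58 \big) \ell^4\mu^2 = 2\ell^4\mu^2$.
\end{proof}

To finish, we switch on the field one balanced square at a time.

\begin{proof}[Proof of Proposition \ref{cost}]
Let $B_1, \dots, B_n$ be the squares given by Lemma \ref{squares}, where possibly $n = 0$. Put $g_0 = 0$ and $g_j = \eta 1_{B_1 \cup \dots \cup B_j}$. For $1 \leq j \leq n$, consider $\psi(s) = \Delta_K(g_{j-1} + s 1_{B_j})$ for $s \in [0,\eta]$. By \eqref{first}, $\psi'(0) \geq 0$. As the squares are disjoint, the field $g_{j-1} + s 1_{B_j}$ is at most $\eta$, so Lemma \ref{convex} gives $\psi'' \geq 2\ell^4\mu^2$. Integrating twice,
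\[
\Delta_K(g_j) - \Delta_K(g_{j-1}) \geq \eta^2 \ell^4 \mu^2 = A^2 \ell^4 L^{-\frac{15}{4} - \frac14} = \frac{A^2}{k^4}.
\]
Sum over $j$. Since $g_n \leq \eta \leq H$ and the cost is nondecreasing in the field,
\[
\Delta_K(H) \geq \Delta_K(g_n) \geq \frac{A^2}{k^4}\, n \geq \frac{A^2}{k^4} \Big( \frac13 H^{\frac{8}{15}} r - 2k - 1 \Big).
\]
This is the proposition, with $b = A^2/(3k^4)$ and $D = (2k+1)A^2/k^4$.
\end{proof}

\end{document}
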